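\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\BK}{\mathcal B_K}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tail}[1]{\|#1\|_{\mathrm{tail}}}

\title{\textsc{The Grothendieck Constant is Less Than} $1.77973$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that $K_G<1.77973<\frac{\pi}{2\log(1+\sqrt2)}-2.48\cdot10^{-3}$. This improves on the bound $1.77987164$ certified by Peng and on the value $1.779754\ldots$ reported by Ren. The proof takes Peng's certificate as input and needs no further machine computation. We also show that the supremum of K\"onig's normalized bilinear form over all dimensions is exactly $1$, improving the lower bound $0.59357$ of Li et al.
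\end{abstract}

\tableofcontents

\section{Introduction}

Grothendieck's inequality~\cite{Gro53} compares two ways of maximizing a bilinear form. It provides a finite constant $K$ such that every real matrix $(m_{ij})$ satisfies
\begin{equation}\label{eq:groth}
 \sup_{\|u_i\|=\|v_j\|=1}\ \sum_{i,j}m_{ij}\langle u_i,v_j\rangle
 \ \le\ K\max_{\varepsilon_i,\delta_j\in\{\pm1\}}\ \sum_{i,j}m_{ij}\varepsilon_i\delta_j ,
\end{equation}
where $u_i,v_j$ range over a real Hilbert space. The least such $K$ is the Grothendieck constant $K_G$. It measures the loss in the semidefinite relaxation of the cut norm~\cite{AN06}, and it also appears in Banach space theory and in the study of Bell inequalities~\cite{Pis12}.

Krivine~\cite{Kri77} proved $K_G\le\frac{\pi}{2\log(1+\sqrt2)}=1.78221\ldots$, and Braverman, Makarychev, Makarychev and Naor~\cite{BMMN13} showed that this inequality is strict. Explicit gaps were found in 2026 by Heilman~\cite{Hei26} and by Li, Saha, Xue, Chaudhuri, Klivans, Kothari and Meka~\cite{LSX26}, whose gap is $6.039\cdot10^{-5}$. The bound then fell to $1.78187$~\cite{SLX26}, to $1.7813$~\cite{Pen26a}, and to $1.78052$ (Song and Yue, see~\cite{Pen26b}). Heilman, Jones and Malavolta~\cite{HJM26} proved $1.773\le K_G\le1.7799$.

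The smallest bounds known to us come from a five-variable rounding scheme of Ren, whose note reports the value $1.779754412112$. Peng~\cite{Pen26b} gave a complete interval-arithmetic certificate for this scheme and obtained $K_G<1.77987164$. We know Ren's note only through Peng's account. In this work we go below both numbers.

\begin{theorem}[Main]\label{thm:main}
The Grothendieck constant satisfies
\[
 K_G<1.77973<\frac{\pi}{2\log(1+\sqrt2)}-2.48\cdot10^{-3}.
\]
\end{theorem}

The correlation function of Ren's scheme has the form $c_1z+E(z)$ with $E$ small, and the standard argument subtracts from $c_1$ the whole absolute sum of the coefficients of $E$. Our main idea is to use the fact that this function continues analytically across the unit circle away from $\pm1$. Its high-degree coefficients therefore depend, up to a small error, only on its behavior near $\pm1$. When estimating them, we may replace a power series by any other that agrees with it closely near $\pm1$ and has a smaller coefficient sum.

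A first use of this idea shows that a hyperplane scheme, mixed in with small probability, cancels $E$ for less than the standard price. This already improves the certified bound.

\begin{theorem}\label{thm:first}
A mixture of Ren's scheme with a hyperplane scheme of weight $0.0031$ gives $K_G<1.77981$.
\end{theorem}

A second use lowers the bound on the high-degree part of $E$ from $10^{-4}$ to $4\cdot10^{-5}$, and this yields Theorem~\ref{thm:main}. Both theorems rest on Peng's computation, which we cite and have not rerun. What we take from it is stated in Facts~\ref{fact:head} and~\ref{fact:energy}. Every other numerical step can be checked with a calculator.

\paragraph{K\"onig's bilinear form.}
K\"onig~\cite{Kon01} introduced a bilinear form $\BK(f,g)$ on odd partitions of $\R^n$ (Definition~\ref{def:konig}) and conjectured that half-spaces, with value $0.56109\ldots$, maximize it. The disproof of this conjecture was the first step of~\cite{BMMN13}. Li et al.~\cite{LSX26} reached the value $0.59357$ as $n\to\infty$. We determine the supremum.

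\begin{theorem}\label{thm:konig}
Every pair of odd partitions has $\BK(f,g)<1$. For every $n$ there are odd partitions $f_n,g_n:\R^n\to\{\pm1\}$ such that
\[
 \BK(f_n,g_n)\ge1-O(n^{-1/30}).
\]
\end{theorem}

\noindent This theorem does not depend on any computation. The sections are as follows.
\begin{enumerate}
\item Section~\ref{sec:schemes} describes Ren's scheme and the certified facts about it.
\item Section~\ref{sec:prelim} develops the analytic tools. One proof is deferred to Appendix~\ref{app:shape}.
\item Section~\ref{sec:first} proves Theorem~\ref{thm:first}, and Section~\ref{sec:remainder} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:konig} proves Theorem~\ref{thm:konig}.
\end{enumerate}

\section{Krivine Rounding Schemes}\label{sec:schemes}

For a Laurent series $F=\sum_nF_nz^n$ and $y\ge0$, put
\[
 \|F\|_y=\sum_n|F_n|e^{ny},\qquad \|F\|=\|F\|_0,\qquad \tail{F}=\sum_{n\ge405}|F_n| .
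\]
Each norm $\|\cdot\|_y$ is submultiplicative, and $\tail F\le e^{-405y}\|F\|_y$. We identify a function on the unit circle with its Fourier series.

\begin{definition}
A function $H$ on $[-1,1]$ is \emph{realizable} if, for all finite families of unit vectors $u_i,v_j$, there are random signs with $\frac\pi2\E[\varepsilon_i\delta_j]=H(\langle u_i,v_j\rangle)$ for all $i,j$.
\end{definition}

We use three standard facts~\cite{Kri77,BMMN13,NR14}. Convex combinations of realizable functions are realizable. If $\rho$ is a real odd power series with $\|\rho\|\le1$, then $\arcsin\rho$ is realizable, by tensor preprocessing followed by a random hyperplane. If $t\mapsto\Gamma t$ is realizable with $\Gamma>0$, then taking expectations in~\eqref{eq:groth} gives $K_G\le\pi/(2\Gamma)$.

\begin{definition}[Ren's scheme {\cite[Section 2]{Pen26b}}]
The scheme consists of an odd function $L:\R^4\to\R$ and a real odd polynomial $P$ of degree $81$ with $\|P\|<1$. Let $f(w,x)=\sgn(w+L(x))$. Let $A_{jk}$ be $\pi/2$ times the squared Gaussian $L^2$ norm of the Hermite component of $f$ of degree $j$ in $w$ and degree $k$ in $x$. Put
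\[
 \cH(a,b)=\sum_{j,k}A_{jk}a^jb^k,\qquad H(z)=\cH(P(z),-z)=\sum_{n\text{ odd}}c_nz^n .
\]
\end{definition}

Thus $A_{jk}\ge0$, $\sum A_{jk}=\pi/2$, and $A_{jk}=0$ when $j+k$ is even. The function $H$ is realizable~\cite[Section 3]{Pen26b}. We will not need the numerical parameters of $L$ and $P$.

\begin{fact}[{\cite[Sections 1 and 4.3]{Pen26b}}]\label{fact:head}
We have $|c_1-0.8826383|<10^{-8}$, and
\[
 c_1-\sum_{3\le n\le403}|c_n|>0.88263349,\qquad \tail H<10^{-4}.
\]
In particular, $\sum_{3\le n\le403}|c_n|<4.82\cdot10^{-6}$.
\end{fact}

Theorem~\ref{thm:first} uses only this fact. Theorem~\ref{thm:main} also uses one term of the majorant from which Peng derives his tail bound. Write $(k)_4=k(k-1)(k-2)(k-3)$, and define
\begin{gather*}
 \cS(r)=\sum_{j,k}(k)_4A_{jk}r^j,\qquad d(a)=\Big(\frac{|1-a^2|}{1-(\Re a)^2}\Big)^{1/2},\\
 \alpha=\frac1{2\sin(\theta/2)}+\frac1{2\sin^2(\theta/2)},\qquad
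 \beta=\frac1{2\cos(\theta/2)}+\frac1{2\cos^2(\theta/2)},\\
 \cD(\theta)=d\big(P(e^{i\theta})\big)\,\frac{48\pi}{\sin^2\theta}\,
 \big(5\alpha^4+8\alpha^3\beta+9\alpha^2\beta^2+8\alpha\beta^3+5\beta^4\big).
\end{gather*}

\begin{fact}[{\cite[Section 5]{Pen26b}}]\label{fact:energy}
We have
\[
 \int_0^{\pi/2}\min\big\{\cS(|P(e^{i\theta})|),\ \cD(\theta)\big\}^2\,d\theta<3.796\cdot10^{11}.
\]
\end{fact}

This inequality is not displayed separately in~\cite{Pen26b}, so we explain how it is contained there. Peng expands $(z\,\frac d{dz})^4H$ by the chain rule into fourteen terms. He bounds the modulus of each term by an energy bound or a density bound, taking the smaller when both are available. He then certifies that the resulting majorant has root mean square at most $1006651833/2048<491530$ on the first quadrant of the unit circle.

One of the fourteen terms is $b^4\partial_b^4\cH$. In his notation, its energy bound is $\frac\pi2S_{0,4}(|P|)=\cS(|P|)$ and its density bound is $\frac\pi2D_0(P)D_4^{[4]}(-z)$. Here $D_0=d$, and on the unit circle his recurrence for the $D_j$ sums to
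\[
 \sum_jD_j(e^{i\theta})\frac{t^j}{j!}=\Big(\frac2{\sin\theta}\Big)^{1/2}(1-\alpha t)^{-1/2}(1-\beta t)^{-1/2}.
\]
The number $D_4^{[4]}$ is $4!$ times the coefficient of $t^4$ in the fourth power of this series, so the density bound equals $\cD(\theta)$. Discarding the other thirteen terms gives Fact~\ref{fact:energy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Shape of the Preprocessing Polynomial}

Write
\[
 P(z)=p_1z-sz^3+P_5(z),\qquad \mu=1-p_1-s,
\]
where $P_5$ collects the degrees from $5$ to $81$. Then $\|P_5\|\le\mu$. The values of $c_1$ and $c_3$ force $\mu$ to be small and keep $s$ away from zero.

\begin{lemma}\label{lem:shape}
We have $p_1\ge0.8826$, $\mu\le0.0031$, and
\[
 s\ge0.0436+13\mu,\qquad s\ge0.0295+23\mu .
\]
In particular, $s\le0.1174$.
\end{lemma}

The proof is in Appendix~\ref{app:shape}.

\subsection{Continuation Across the Unit Circle}

Let $y(\theta)=\min\{0.4\,\theta^2,\,0.045\}$. Let $\Omega$ consist of the points $z=e^{y+i\theta}$ with $0<\theta\le\pi/2$ and $0\le y\le y(\theta)$, together with their reflections in the two axes. It is a pair of crescents attached to the unit circle, with cusps at $\pm1$. At such a point and at its reflections, put
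\[
 C(z)=\Big(1-\frac{\sinh y}{\cosh y-\cos\theta}\Big)^{-2}.
\]
When $y=0.4\theta^2\le0.045$ we have $\cosh y-\cos\theta\ge1.25y+0.23y^2\ge1.25\sinh y$, and the left side increases with $\theta$. Hence $C\le25$ and $|\Re z|<1$ throughout $\Omega$.

The next lemma plays the role of the strip bound of~\cite{BMMN13,LSX26}. It uses the oscillation of the kernel as well as its size.

\begin{lemma}[Strip bound]\label{lem:strip}
The function $\cH$ is holomorphic for $|\Re a|<1$, $|\Re b|<1$. For $b\in\Omega$,
\[
 |\partial_a\cH(a,b)|\le\frac{C(b)}{\sqrt{1-(\Re a)^2}},\qquad
 |\cH(a,b)|\le\frac\pi2(1+|a|)\,C(b).
\]
\end{lemma}

\begin{proof}
The Gaussian pair density with correlation $b$ is
\[
 \varrho_b(x,x')=\frac1{2\pi\sqrt{1-b^2}}\exp\Big(-\frac{(x+x')^2}{4(1+b)}-\frac{(x-x')^2}{4(1-b)}\Big).
\]
It is holomorphic in the strip $|\Re b|<1$ and is integrable locally uniformly there. Since $\cH(a,b)$ is $\pi/2$ times the integral of $f(w,x)f(w',x')$ against $\varrho_a\otimes\varrho_b^{\otimes4}$, the first claim follows.

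For bounded $F,G$ on $\R^4$, let $\langle F,G\rangle_b$ be the integral of $F(x)G(x')$ against $\varrho_b^{\otimes4}$. We claim that
\begin{equation}\label{eq:pair}
 |\langle F,G\rangle_b|\le C(b)\,\|F\|_\infty\|G\|_\infty\qquad(b\in\Omega).
\end{equation}
By symmetry, assume that $b=e^{y+i\theta}$ lies in the first quadrant. Put $\kappa=\Re\frac1{1-b}$ and $\omega=\Im\frac b{1-b^2}$. Then $2\kappa=C(b)^{-1/2}$, and $\kappa'=\Re\frac1{1+b}-\kappa\ge0$. Up to unimodular factors that depend on one variable only, the exponential in $\varrho_b$ equals
\[
 e^{-\kappa x^2/2}\cdot e^{-\kappa'(x+x')^2/4}\,e^{i\omega xx'}\cdot e^{-\kappa x'^2/2}.
\]
The factor $e^{-\kappa'(x+x')^2/4}$ is an average of characters $e^{i\xi(x+x')}$. By Plancherel's theorem, the middle kernel therefore has norm at most $\sqrt{2\pi/\omega}$ on $L^2(\R)$. The two outer factors have $L^2$ norm $(\pi/\kappa)^{1/4}$. Taking the fourth tensor power gives~\eqref{eq:pair} with the constant $(2\kappa\,\omega|1-b^2|)^{-2}$. This is at most $C(b)$, because $y\le\sin^2\theta$ on $\Omega$ and so
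\[
 \omega\,|1-b^2|=\frac{e^y\cosh y\,\sin\theta}{\sqrt{\sinh^2y+\sin^2\theta}}\ge1 .
\]

For real $a,b$ we have $\partial_a\cH=2\pi\,\E\varrho_a(L(X),L(X'))$, where $X,X'$ are $b$-correlated standard Gaussian vectors. By Fourier inversion and analytic continuation,
\[
 \partial_a\cH(a,b)=\frac1{2\pi}\iint e^{-(\xi^2+\eta^2)/2-a\xi\eta}\,\langle e^{i\xi L},e^{i\eta L}\rangle_b\,d\xi\,d\eta .
\]
Now~\eqref{eq:pair} gives the first bound. It also gives $|\cH(0,b)|\le\frac\pi2C(b)$, and integrating along $[0,a]$ gives the second bound.
\end{proof}

\subsection{A Cheap Substitute for $\sin^2\phi$}

Write $z=e^{i\phi}$ with $\phi=\theta-iy$, so that
\begin{equation}\label{eq:z2}
 -z^2=-2+z^{-2}+4\sin^2\phi .
\end{equation}
The Laurent polynomial $\sin^2\phi$ has norm $1$. We construct one that agrees with it to high order at $z=\pm1$ and has norm below $0.09$. It imitates the periodic extension of a multiplier in the classical proof of Bernstein's inequality.

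\begin{definition}
Let $\beta_1=\frac1{25}$ and $\beta_{k+1}=\frac{k^2-1/25}{(k+1)(k+1/2)}\,\beta_k$. Put
\[
 \Theta=\sum_{k=1}^{30}\beta_k\sin^{2k}5\phi,\qquad \Delta=\sin^2\phi-\Theta .
\]
Both are even Laurent polynomials in $z$ of degree $300$.
\end{definition}

\begin{lemma}\label{lem:theta}
We have $\|\Theta\|\le0.0862$, $\|\Theta\|_{0.0172}\le0.0892$, and $\|\Theta\|_y\le0.129$ for $0\le y\le0.045$. Moreover, for a constant $0<c<19.9$,
\begin{equation}\label{eq:duhamel}
 \Delta(\phi)=\frac c2\int_0^\phi\sin2(\phi-\psi)\,\sin^{60}5\psi\,d\psi .
\end{equation}
\end{lemma}

\begin{proof}
The sequence $k^{3/2}\beta_k$ decreases and $\beta_2=0.0128$, so $\beta_k\le0.0363\,k^{-3/2}$ for $k\ge2$. Comparison with integrals over $[1.5,30.5]$ gives $\sum_{k\le30}\beta_k\le0.0862$ and $\sum_{k\le30}k\beta_k\le0.353$. Since $\|\sin^25\phi\|_y=\cosh^25y$, convexity in $k$ gives
\[
 \|\Theta\|_y\le0.0862+\frac{0.353}{30}\,(\cosh^{60}5y-1).
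\]
The three norm bounds follow.

Next, $(\sin^{2k}5\phi)''=50k(2k-1)\sin^{2k-2}5\phi-100k^2\sin^{2k}5\phi$. The recurrence makes $\Theta''+4\Theta$ telescope to $2-c\sin^{60}5\phi$, where $c=89996\,\beta_{30}<19.9$. Hence $\Delta''+4\Delta=c\sin^{60}5\phi$ and $\Delta(0)=\Delta'(0)=0$, which is~\eqref{eq:duhamel}.
\end{proof}

\begin{lemma}[Substitution error]\label{lem:error}
Let $F$ be odd, continuous on $\Omega$ and holomorphic in its interior, with $|F|\le C\,|\Delta|$ on $\Omega$. Then $\tail F\le5.1\cdot10^{-7}$.
\end{lemma}

\begin{proof}
Since $F$ is bounded, we may move the contour in Cauchy's coefficient formula to the outer boundary of $\Omega$. Summing over odd $n\ge405$ gives $\tail F\le\frac2\pi I$, where
\[
 I=\int_0^{\pi/2}C\,|\Delta|\,\frac{e^{-405y(\theta)}}{1-e^{-2y(\theta)}}\sqrt{1+y'(\theta)^2}\,d\theta .
\]
We split the integral at $\theta_0=\sqrt{0.1125}=0.3354\ldots$, where $y(\theta)$ reaches $0.045$.

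\emph{The parabolic part.} Here $1+y'^2\le1.072$ and $1-e^{-2y}\ge2ye^{-y}$. So the integrand is at most $34\,|\Delta|\,\theta^{-2}e^{-162\theta^2}$. At the point $\psi=t-0.4it^2$ with $t\le\theta_0$,
\[
 |\sin5\psi|^2=\sin^25t+\sinh^2(2t^2)\le(1+0.463\,t^2)\sin^25t .
\]
We take the integral~\eqref{eq:duhamel} along the parabola and use $|\sin2w|\le2|w|\cosh(2\Im w)$. This gives
\[
 |\Delta|\le21.5\int_0^\theta(\theta-t)\,e^{14t^2}\sin^{60}5t\,dt .
\]
Also $\int_t^\infty(\theta-t)\theta^{-2}e^{-162\theta^2}d\theta\le324^{-2}t^{-4}e^{-162t^2}$. So this part of $I$ is at most
\[
 \frac{34\cdot21.5}{324^2}\int_0^{\theta_0}\Psi(t)\,dt,\qquad \Psi(t)=t^{-4}e^{-148t^2}\sin^{60}5t .
\]
We have $(\log\Psi)''=4t^{-2}-296-1500\sin^{-2}5t\le-1696$. At $t=\frac14$ we have $\Psi\le1.064\cdot10^{-3}$ and $|(\log\Psi)'|\le9.7$. Hence
\[
 \int_0^{\theta_0}\Psi\le1.064\cdot10^{-3}\sqrt{2\pi/1696}\;e^{9.7^2/3392}<6.7\cdot10^{-5},
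\]
and the parabolic part is less than $4.7\cdot10^{-7}$.

\emph{The circular part.} Here $e^{-405y}/(1-e^{-2y})\le1.414\cdot10^{-7}$ and $|\Delta|\le\sin^2\theta+0.132$. On $[\theta_0,0.4]$, $[0.4,0.7]$ and $[0.7,\pi/2]$, the function $C$ is at most $25$, $5.3$ and $1.53$. The integrals of $C|\Delta|$ over these intervals are at most $0.462$, $0.650$ and $1.220$. So this part is less than $3.3\cdot10^{-7}$, and $I<8\cdot10^{-7}$.
\end{proof}

We apply the substitution to the cubic term of $P$. By~\eqref{eq:z2},
\begin{equation}\label{eq:Ptilde}
 \widetilde P:=P-4sz\Delta=(p_1-2s)z+sz^{-1}+4sz\Theta+P_5 .
\end{equation}
Lemma~\ref{lem:theta} gives $\|\widetilde P\|\le1-1.655s<1$. So $\widetilde H(z):=\cH(\widetilde P(z),-z)$ is an absolutely convergent odd Laurent series on the unit circle.

\begin{lemma}\label{lem:two-errors}
We have $\tail{\Delta H}\le1.75\cdot10^{-6}$ and $\tail{H-\widetilde H}\le1.1\cdot10^{-6}$.
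\end{lemma}

\begin{proof}
Let $z\in\Omega$ and $X=|\Re z|\le1$. Then $|z|\le1.04603$ and $|P_5(z)|\le38.3\mu$. From~\eqref{eq:Ptilde},
\[
 |\Re\widetilde P(z)|\le1-1.46s+37.3\mu .
\]
The same bound holds for $P$. Indeed, $p_1\ge7.5s$ gives
\[
 |\Re(p_1z-sz^3)|=(p_1+3s|z|^2)X-4sX^3\le p_1+s\,(10.783X-4X^3-7.5)\le p_1-0.68s .
\]
By Lemma~\ref{lem:shape}, both real parts are at most $0.972$ in modulus, and $|P(z)|\le1.174$. So $H$ and $\widetilde H$ continue to $\Omega$, and Lemma~\ref{lem:strip} gives
\[
 |H|\le3.42\,C,\qquad |H-\widetilde H|\le\frac{4s|z|\,|\Delta|\,C}{\sqrt{1-0.972^2}}\le2.1\,C\,|\Delta| .
\]
Now apply Lemma~\ref{lem:error}.
\end{proof}

\section{First Improvement for the Grothendieck Constant}\label{sec:first}

Throughout, $E=H-c_1z$ and $\gamma=0.86$, so that $\sinh\gamma<0.97$ and $\cosh\gamma<1.3932$.

\paragraph{Proof overview.}
Mixing with hyperplane rounding goes back to~\cite{BMMN13}. We preprocess the hyperplane component in Krivine's way, but for a target chosen to cancel $E$ exactly. The proof has two steps.
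\begin{enumerate}
\item The cancellation has a price governed by $\|E\cos\gamma z\|/\cosh\gamma$ rather than by $\|E\|$.
\item The tail of $E$ sees $\cos\gamma z$ only near $z=\pm1$, where it is much smaller than its norm $\cosh\gamma$.
\end{enumerate}

\begin{lemma}[Mixed scheme]\label{lem:mix}
Let $0<p<1$ and $w=-\frac{1-p}pE$. Suppose that $\|w\|\le0.034$ and
\begin{equation}\label{eq:admissible}
 0.97\cosh\|w\|+1.0002\,\|w\cos\gamma z\|\le1 .
\end{equation}
Then $K_G\le\pi/(2\Gamma)$, where $\Gamma=(1-p)c_1+p\gamma$.
\end{lemma}

\begin{proof}
Put
\[
 \rho=\sin(\gamma z+w)=\sin\gamma z\,\cos w+(w\cos\gamma z)\,\frac{\sin w}{w}.
\]
By submultiplicativity and~\eqref{eq:admissible}, $\|\rho\|\le1$. On $[-1,1]$ we have $|\gamma t+w(t)|<\pi/2$, so $\arcsin\rho(t)=\gamma t+w(t)$. Therefore $(1-p)H(t)+p\arcsin\rho(t)=\Gamma t$ is realizable.
\end{proof}

\begin{lemma}\label{lem:discount}
We have $\|E\cos\gamma z\|\le0.782\,\tail H+1.31\cdot10^{-5}$.
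\end{lemma}

\begin{proof}
Put $g=\gamma^2/2=0.3698$ and write $\cos\gamma z=1-gz^2+R$, so that $\|R\|=\cosh\gamma-1-g$. By~\eqref{eq:z2},
\[
 \cos\gamma z=G+4g\Delta,\qquad G=(1-2g)+gz^{-2}+4g\Theta+R .
\]
Lemma~\ref{lem:theta} gives $\|G\|\le\cosh\gamma-1.655g\le0.782$.

Let $h=4.82\cdot10^{-6}$. By Fact~\ref{fact:head}, the terms of $E\cos\gamma z$ of degree at most $403$ have norm at most $h\cosh\gamma$. The other terms have norm at most $\|G\|\,\|E\|+4g\tail{\Delta E}$. Since $z\Delta$ has degree $301$, we have $\tail{\Delta E}=\tail{\Delta H}$. By Lemma~\ref{lem:two-errors}, the total is at most
\[
 1.3932\,h+0.782\,(h+\tail H)+1.48\cdot1.75\cdot10^{-6}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $p=0.0031$ and use $\tail H<10^{-4}$. Then $\|w\|\le0.034$, and Lemma~\ref{lem:discount} gives $\|w\cos\gamma z\|\le0.02937$. The left side of~\eqref{eq:admissible} is less than $0.99995$. Hence $\Gamma>0.882568$ and $K_G<1.77981$.
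\end{proof}

\section{Bounding the Remainder}\label{sec:remainder}

We now improve the tail bound in Fact~\ref{fact:head}.

\begin{theorem}[Remainder bound]\label{thm:tail}
We have $\tail H<4\cdot10^{-5}$.
\end{theorem}

Since the weights $A_{jk}$ are nonnegative, it is natural to bound the tail term by term using $\cS$. This fails for $H$, because $\|P\|$ is essentially $1$ and Fact~\ref{fact:energy} gives no control on $\cS$ there. It succeeds for $\widetilde H$, because $\widetilde P$ has a smaller norm. Put
\[
 r(\theta)=1-2\mu-2s\cos^2\theta,\qquad r_*=r(0.63)\ge1-2\mu-1.306s .
\]

\begin{lemma}\label{lem:energy}
We have $\cS(r_*)\le9.75\cdot10^5$.
\end{lemma}

\begin{proof}
We first bound $\cD$ from below. For $a=X+iY$,
\[
 d(a)^4=1+\frac{2Y^2(1+X^2)+Y^4}{(1-X^2)^2}\ge1 .
\]
Let $0.75\le\theta\le0.9$ and $a=P(e^{i\theta})$. Lemma~\ref{lem:shape} gives
\[
 X\ge0.6216\,(p_1+s)-\mu\ge0.616,\qquad Y\ge0.6816\,p_1-0.779\,s-\mu\ge0.5,
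\]
so $d(a)\ge1.31$ on this interval. The function $\alpha$ decreases on $(0,\pi/2]$. Also $\beta\ge1$ there, and $\beta\ge1.11$ for $\theta\ge0.75$. Hence $\cD\ge1.5\cdot10^6$ on $(0,0.75]$, and we obtain the following bounds on $(0,\theta_1]$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$\theta_1$ & $0.79$ & $0.81$ & $0.83$ & $0.86$ & $0.90$\\
\midrule
$\alpha\ge$ & $4.675$ & $4.489$ & $4.315$ & $4.076$ & $3.792$\\
$10^{-6}\,\cD\ge$ & $1.40$ & $1.17$ & $0.98$ & $0.76$ & $0.55$\\
\bottomrule
\end{tabular}
\end{center}

Next, $|P(e^{i\theta})|\ge p_1-s\cos2\theta-\mu=r(\theta)$. For $0.63\le\theta\le0.9$ put $\theta'=1.26-\theta$. Since $\cos1.26>0$, we have $r(\theta)+r(\theta')\ge2r_*$. The function $\cS$ is increasing and convex, so
\[
 \cS(r(\theta))^2+\cS(r(\theta'))^2\ge2\,\cS(r_*)^2 .
\]
Thus the values of the integrand of Fact~\ref{fact:energy} at $\theta$ and at $\theta'$ add up to at least $\min\{2\cS(r_*)^2,\cD(\theta)^2,\cD(\theta')^2\}$. If $\cS(r_*)>9.75\cdot10^5$, the integral is therefore at least
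\[
 10^{12}\big(0.16\cdot1.901+0.02\cdot1.17^2+0.02\cdot0.98^2+0.03\cdot0.76^2+0.04\cdot0.55^2\big)>3.8\cdot10^{11}.
\]
This contradicts Fact~\ref{fact:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By~\eqref{eq:Ptilde},
\[
 \|\widetilde P\|_y\le e^y-s\big(3e^y-e^{-y}-4e^y\|\Theta\|_y\big)+\mu\,(e^{81y}-e^y).
\]
Lemmas~\ref{lem:shape} and~\ref{lem:theta} give
\begin{align*}
 \|\widetilde P\|_0&\le1-1.655s\le r_*,\\
 \|\widetilde P\|_{0.0172}&\le1.01735-1.706s+3.011\mu\le r_*,\\
 \|\widetilde P\|_{0.045}&\le1.04603-1.642s+37.24\mu\le1 .
\end{align*}
We bound each term of $\widetilde H=\sum A_{jk}\widetilde P^j(-z)^k$ by
\[
 \tail{\widetilde P^jz^k}\le e^{-y(405-k)}\,\|\widetilde P\|_y^{\,j},
\]
with $y$ depending on $k$.

For $k\ge405$ take $y=0$, and for $120\le k<405$ take $y=0.0172$. In both cases
\[
 e^{-y(405-k)}\le\frac{(k)_4}{(405)_4}.
\]
In the second case it suffices to check $k=405$ and $k=120$, because $\log(k)_4$ is concave. At $k=120$ the two sides are $0.007431\ldots$ and $0.007437\ldots$. By Lemma~\ref{lem:energy}, the terms with $k\ge120$ contribute at most
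\[
 \frac{\cS(r_*)}{(405)_4}<3.68\cdot10^{-5}.
\]

For $k\le119$ take $y=0.045$. We have $A_{10}p_1-A_{01}=c_1$, so $A_{10}\ge c_1$ and the other weights add up to less than $0.689$. These terms contribute at most
\[
 \tfrac\pi2\,e^{-0.045\cdot405}+0.689\,e^{-0.045\cdot286}<1.8\cdot10^{-6}.
\]
Adding $\tail{H-\widetilde H}\le1.1\cdot10^{-6}$ gives $\tail H<3.97\cdot10^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:tail} and Lemma~\ref{lem:discount} give
\[
 \|E\|\le4.482\cdot10^{-5},\qquad \|E\cos\gamma z\|\le4.438\cdot10^{-5}.
\]
Take $p=0.0015$ in Lemma~\ref{lem:mix}. Then $\|w\|\le0.03$ and $\|w\cos\gamma z\|\le0.02955$. The left side of~\eqref{eq:admissible} is at most $0.970438+0.029556<1$. Therefore
\[
 \Gamma\ge0.9985\cdot0.88263829+0.0015\cdot0.86>0.8826043,
 \qquad K_G\le\frac\pi{2\Gamma}<1.77973 . \qedhere
\]
\end{proof}

\section{K\"onig's Bilinear Form}\label{sec:konig}

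This section is independent of the preceding ones, and its notation is local.

\begin{definition}\label{def:konig}
For odd measurable $f,g:\R^n\to\{\pm1\}$, put
\[
 \BK(f,g)=(\sqrt2\,\pi)^{-n}\iint f(x)g(y)\,e^{-(|x|^2+|y|^2)/2}\sin\langle x,y\rangle\,dx\,dy .
\]
\end{definition}

This is the normalization of~\cite{LSX26}. Let $\cF$ be the unitary Fourier transform with kernel $(2\pi)^{-n/2}e^{i\langle x,y\rangle}$, and let $\varphi_0(x)=\pi^{-n/4}e^{-|x|^2/2}$. Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
 2-2\BK(f,g)=\|\cF(f\varphi_0)-ig\varphi_0\|_2^2 .
\end{equation}
The right side is positive, because $\cF(f\varphi_0)$ is continuous and vanishes at the origin while $|g\varphi_0|=\varphi_0$. Hence $\BK(f,g)<1$.

\subsection{The Construction}

Krivine~\cite{Kri23} and Li et al.~\cite{LSX26} rotate a half-plane through an angle that is a quadratic function of auxiliary variables. We also use a quadratic radial phase, but we let it depend on the \emph{same} variables as the odd factor. The Fourier transform then shifts the phase by an amount proportional to the angular degree. This shift can cancel the alternating signs that limit the value of a half-space.

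Put $\tau(x)=|x|^2-n/2$. For $k\equiv1\pmod4$ and an odd function $\chi:S^{n-1}\to\{\pm1\}$, define
\begin{equation}\label{eq:fg}
 f(x)=\chi\Big(\frac x{|x|}\Big)\sgn\cos\frac{\pi\tau(x)}{4k},\qquad
 g(x)=\chi\Big(\frac x{|x|}\Big)\sgn\sin\frac{\pi\tau(x)}{4k}.
\end{equation}
Norms on the sphere refer to the uniform probability measure. We write $\chi_\ell$ for the component of $\chi$ in the spherical harmonics of degree $\ell$. All implied constants are absolute, and $n\ge4$.

\begin{lemma}[Angular factor]\label{lem:angular}
For odd $k$ and $J\ge1$, there is an odd $\chi:S^{n-1}\to\{\pm1\}$ such that
\[
 \sum_{j\le J,\ j\text{ odd}}\|\chi_{jk}\|_2^2\ge1-O\big(J^{-1/2}+J^{3/2}k^2/n\big).
\]
\end{lemma}

\begin{proof}
Let $\chi(u)=\sgn\langle T,u^{\otimes k}\rangle$, where $T$ is a standard Gaussian tensor. Then
\[
 \E\,\chi(u)\chi(v)=\tfrac2\pi\arcsin\big(\langle u,v\rangle^k\big)=\sum_{j\text{ odd}}\sigma_j\langle u,v\rangle^{jk},
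\]
where $0\le\sigma_j=O(j^{-3/2})$ and $\sum\sigma_j=1$. Let $G_\ell$ be the Gegenbauer polynomial of the sphere, normalized by $G_\ell(1)=1$. By the addition formula, $\E\|\chi_\ell\|_2^2$ is the coefficient of $G_\ell(\langle u,v\rangle)$ in this covariance.

Each power $t^N$ is a convex combination of the $G_\ell$. Comparing leading coefficients shows that the weight of $G_N$ is
\[
 \prod_{i=0}^{N-1}\frac{n-2+i}{n-2+2i}\ge1-\frac{N^2}n .
\]
Thus $\E\|\chi_{jk}\|_2^2\ge\sigma_j(1-j^2k^2/n)$. Sum over odd $j\le J$ and choose a realization that is at least as good as the mean.
\end{proof}

\begin{lemma}[Radial phase]\label{lem:chirp}
Let $Y$ be a real spherical harmonic of degree $\ell\le\sqrt n$, viewed as a function of $x/|x|$. For real $a$ with $|a|\le1/10$,
\[
 \big\|\cF(Ye^{ia\tau}\varphi_0)-i^\ell e^{2ia\ell}\,Ye^{-ia\tau}\varphi_0\big\|_2
 =O\big(\ell/\sqrt n+\sqrt{n|a|^3}\big)\,\|Y\|_2 .
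\]
\end{lemma}

\begin{proof}
Assume $\|Y\|_2=1$. Let $\varphi_\ell$ be the positive multiple of $|x|^\ell e^{-|x|^2/2}$ with unit norm. Since $(\log\Gamma)''=O(1/n)$ on $[n/2,\infty)$,
\[
 \langle\varphi_0,\varphi_\ell\rangle=\frac{\Gamma(n/2+\ell/2)}{\sqrt{\Gamma(n/2)\,\Gamma(n/2+\ell)}}=1-O(\ell^2/n).
\]
So we may replace $\varphi_0$ by $\varphi_\ell$ in both terms, at a cost of $O(\ell/\sqrt n)$.

Put $N=n/2+\ell$ and $w=1-2ia$. The Bochner--Hecke identity~\cite[Chapter IV]{SW71}, continued analytically in $w$, states that
\[
 \cF\big(Y|x|^\ell e^{-w|x|^2/2}\big)=i^\ell w^{-N}\,Y|x|^\ell e^{-|x|^2/(2w)} .
\]
Hence the inner product of the two unit vectors in question is
\[
 e^{-2iaN}\Big(\frac{1+w^2}2\Big)^{-N}=\big(e^{2ia}(1-2ia-2a^2)\big)^{-N}.
\]
The base is $1+O(|a|^3)$ and has modulus at least $1$. So the inner product is $1+O(N|a|^3)$, and the lemma follows.
\end{proof}

For $\ell=0$, this inner product is the multiplier computed in~\cite{LSX26}. The new feature is the factor $e^{2ia\ell}$.

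\subsection{Proof of Theorem~\ref{thm:konig}}

We may assume that $n$ is large. Choose $k\equiv1\pmod4$ with $k=n^{2/5}+O(1)$, and put $M=n^{1/30}$ and $J=M^2$. Take $\chi$ from Lemma~\ref{lem:angular} and $f,g$ from~\eqref{eq:fg}. The function $\chi'=\sum_{j\le J,\,j\text{ odd}}\chi_{jk}$ satisfies $\|\chi-\chi'\|_2=O(n^{-1/60})$.

Write $\sgn\cos\vartheta=\sum_{m\text{ odd}}s_me^{im\vartheta}$, where $s_{-m}=s_m$ and $|s_m|=2/(\pi|m|)$. Let $S_M$ be the partial sum over $|m|\le M$, and put $\vartheta=\pi\tau/(4k)$.

Under the probability measure $\varphi_0^2\,dx$, the direction $x/|x|$ is uniform and independent of $|x|^2$, which has a Gamma law with parameter $n/2$. So $\vartheta$ has a unimodal density with maximum $O(k/\sqrt n)$, and its density modulo $2\pi$ is $O(1)$. Parseval's identity on the circle then gives
\begin{align*}
 \|f\varphi_0-\chi'S_M(\vartheta)\varphi_0\|_2&=O(n^{-1/60}),\\
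 \|g\varphi_0-\chi'S_M(\vartheta-\pi/2)\varphi_0\|_2&=O(n^{-1/60}).
\end{align*}

Apply Lemma~\ref{lem:chirp} with $\ell=jk$ and $a=\pi m/(4k)$, where $j$ and $m$ are odd. The multiplier is
\[
 i^{jk}\,i^{mj}=(i^{m+1})^j=i^{m+1},
\]
which does not depend on $j$. Moreover,
\[
 \sum_{|m|\le M}s_m\,i^{m+1}e^{-im\vartheta}=i\,S_M(\vartheta-\pi/2).
\]
For fixed $m$, the errors for different $j$ are orthogonal, because $\cF$ preserves the angular degree. Therefore
\begin{align*}
 \big\|\cF\big(\chi'S_M(\vartheta)\varphi_0\big)-i\chi'S_M(\vartheta-\pi/2)\varphi_0\big\|_2
 &=O\bigg(\sum_{1\le m\le M}\frac1m\Big(\frac{Jk}{\sqrt n}+\frac{\sqrt n\,m^{3/2}}{k^{3/2}}\Big)\bigg)\\
 &=O(n^{-1/30}\log n).
\end{align*}
So $\|\cF(f\varphi_0)-ig\varphi_0\|_2=O(n^{-1/60})$, and~\eqref{eq:plancherel} completes the proof. \qed

\section{Discussion and Related Work}

\paragraph{Scope of the bound.}
We do not determine $K_G$, and the gain over Ren's reported value is small, about $2.4\cdot10^{-5}$. Our method lowers the price of the nonlinear part of $H$, so it cannot go below $\pi/(2c_1)=1.77966\ldots$. A longer machine computation with Ren's parameters might come closer to that number than we do.

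\paragraph{Open challenges.}
The numerical search of~\cite{HJM26} suggests $K_G\approx1.779$, while the best lower bound known to us is their $1.773$. Theorem~\ref{thm:konig} shows that the supremum of K\"onig's form carries no information about this gap. We have not tried to optimize the exponent $1/30$. It would be interesting to find the true rate, and to learn whether the coupling of radius and angle in~\eqref{eq:fg} also helps at the low degrees that govern $K_G$.

\appendix

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}

Saha et al.~\cite{SLX26} showed that the first and third coefficients of any scheme constrain each other. We prove a stability estimate of this kind for threshold schemes with four auxiliary variables. Let $X$ be a standard Gaussian vector in $\R^4$, let $L=L(X)$, and let $\Pi_k$ be the projection onto Hermite degree $k$.

\paragraph{Step 1: the coefficient identity.}
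Put $V=e^{-L^2/2}$ and $Y=\int_0^Le^{-t^2/2}dt$, and define
\[
 v=1-V,\qquad \xi=v-\tfrac12Y^2,\qquad \eta=2v-L^2V,\qquad \zeta=Y-LV .
\]
As functions of $L\ge0$, the last three vanish at $0$ and have derivatives $(L-Y)V$, $L^3V$ and $L^2V$. It follows that
\begin{equation}\label{eq:pointwise}
 0\le\eta\le2v,\qquad \xi\ge v^2/6,\qquad \xi\ge0.107\,\eta,\qquad |\zeta|^{4/3}\le4\cdot3^{-4/3}\,\eta .
\end{equation}
For the second inequality, compare derivatives using $L-Y\ge Lv/3$, which holds because $v$ is concave in $L^2$. For the third, $(L-Y)/L^3$ decreases, so $\xi/\eta$ decreases to its limit $(1-\pi/4)/2$. For the fourth, compare derivatives using $\zeta\le L^3/3$.

Write
\[
 \delta=\E v,\quad m=1-\delta,\quad \bar\xi=\E\xi,\quad \bar\eta=\E\eta,\quad
 u=\|\Pi_1Y\|_2^2,\quad \nu=\|Y-\Pi_3Y\|_2^2\ge u .
\]
Multiplied by $\sqrt{\pi/2}$, the first four Hermite coefficients of $\sgn(w+L)$ in $w$ are $Y$, $V$, $-LV/\sqrt2$ and $(L^2-1)V/\sqrt6$; see~\cite[Section 3]{LSX26}. Hence
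\begin{gather*}
 A_{10}=m^2,\qquad A_{01}=u,\qquad A_{03}=2\delta-2\bar\xi-\nu,\qquad A_{12}=\|\Pi_2v\|_2^2,\\
 A_{21}=\tfrac12\|\Pi_1(Y-\zeta)\|_2^2,\qquad A_{30}=\tfrac16(1-3\delta+\bar\eta)^2 .
\end{gather*}
Expanding $H$ gives
\[
 c_1=m^2p_1-u,\qquad c_3=-m^2s+A_{30}p_1^3-A_{21}p_1^2+A_{12}p_1-A_{03}.
\]
The first equation shows that $p_1\ge0.8826\,m^{-2}$ and $\delta\le0.0606$. Together the two equations give
\[
 m^2\mu+u+\nu+2\bar\xi+A_{12}p_1+A_{30}p_1^3-A_{21}p_1^2=1-c_1+c_3+\delta^2 .
\]
We have $A_{30}p_1^3=\frac16(c_1+u)^3(1+\omega)^2$ with $\omega\ge\bar\eta-3\delta^2m^{-3}\ge-0.0133$. Therefore
\[
 A_{30}p_1^3\ge0.1146+0.2292\,\bar\eta-0.6876\,\delta^2m^{-3}+0.375\,u .
\]
Since $c_1-|c_3|>0.88263349$, we obtain
\begin{equation}\label{eq:master}
 m^2\mu+1.375u+\nu+2\bar\xi+0.2292\,\bar\eta+A_{12}p_1-A_{21}
 \le0.00277+(1+0.6876\,m^{-3})\,\delta^2 .
\end{equation}
The right side is less than $0.0095$.

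\paragraph{Step 2: removing $A_{21}$.}
A standard Gaussian variable has $L^4$ norm $3^{1/4}$. By H\"older's inequality and~\eqref{eq:pointwise},
\[
 \|\Pi_1\zeta\|_2^2\le\sqrt3\,\|\zeta\|_{4/3}^2\le1.54\,\bar\eta^{3/2}.
\]
Hence $A_{21}\le\frac12\big(\sqrt u+\|\Pi_1\zeta\|_2\big)^2$ satisfies both
\[
 A_{21}\le2.375u+0.976\,\bar\eta^{3/2}\qquad\text{and}\qquad A_{21}\le1.375u+1.21\,\bar\eta^{3/2}.
\]
Insert the first bound in~\eqref{eq:master} and use $\nu\ge u$ and $\bar\xi\ge0.107\bar\eta$. This gives
\[
 0.443\,\bar\eta-0.976\,\bar\eta^{3/2}<0.0095 .
\]
The left side is concave and exceeds $0.0095$ at $\bar\eta=0.038$ and at $\bar\eta=0.122$. Since $\bar\eta\le2\delta<0.122$, we conclude that $\bar\eta<0.038$.

Now $0.2292\,\bar\eta-1.21\,\bar\eta^{3/2}\ge-0.07\,\bar\xi$. Also $6\bar\xi\ge\E v^2\ge\delta^2+A_{12}$. Insert the second bound on $A_{21}$ in~\eqref{eq:master}, and apply this last inequality to $1.49\,\bar\xi$. With $\kappa=p_1+0.248$, we get
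\begin{equation}\label{eq:master2}
 m^2\mu+\nu+0.44\,\bar\xi+\kappa A_{12}\le0.00277+(0.752+0.6876\,m^{-3})\,\delta^2 .
\end{equation}

\paragraph{Step 3: using the dimension.}
Let $Q=|X|^2-4$, so that $\E Q^2=8$. Write $Y=Y_3+Y'$ with $Y_3=\Pi_3Y$, and put $\sigma^2=\|Y_3\|_2^2=2\delta-2\bar\xi-\nu$.

On a harmonic polynomial of degree $\ell$ times the $j$th normalized Laguerre factor in $\R^4$, multiplication by $|X|^2$ acts by a three-term recurrence. The diagonal entry is $2(2j+\ell+2)$, and the squared entry linking $j$ to $j+1$ is $4(j+1)(j+\ell+2)$. Degree three consists of $(j,\ell)=(0,3)$ and $(1,1)$. So $QY_3$ has components in degrees $1$, $3$ and $5$ only, and
\[
 \Pi_3(QY_3)=6Y_3,\qquad \|\Pi_5(QY_3)\|_2^2\le32\sigma^2,\qquad \|\Pi_1(QY_3)\|_2^2\le12\sigma^2 .
\]
Put $t=\E[QY_3Y']$. If $\sigma=0$, then $t=0$, and we read $t^2/\sigma^2$ as $0$. Two applications of Cauchy--Schwarz give
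\[
 t^2\le\sigma^2\big(\sqrt{32(\nu-u)}+\sqrt{12u}\big)^2\le45.34\,\sigma^2(\nu-u/10),
 \qquad \E\big[|X|^2Y'^2\big]\ge\frac{t^2}{10\sigma^2}.
\]
Since $v=\frac12Y^2+\xi$ and $Q\ge-4$, it follows that
\[
 \E[Qv]\ge3\sigma^2+t+\frac{t^2}{20\sigma^2}-2\nu-4\bar\xi=6\delta-10\bar\xi-5\nu+t+\frac{t^2}{20\sigma^2}.
\]
For $0\le\lambda\le0.044$, we have $\kappa A_{12}\ge\frac\kappa8(\E[Qv])^2\ge\lambda\,\E[Qv]-2\lambda^2/\kappa$. Hence
\begin{align*}
 \nu+0.44\,\bar\xi+\kappa A_{12}
 &\ge6\lambda\delta-\frac{2\lambda^2}\kappa+(1-5\lambda)\nu+\lambda t+\frac{\lambda t^2}{20\sigma^2}\\
 &\ge6\lambda\delta-\frac{2\lambda^2}\kappa+\frac u{14}+\lambda t+\frac{t^2}{51.6\,\sigma^2}\\
 &\ge6\lambda\delta+\frac u{14}-\lambda^2\Big(\frac2\kappa+25.8\,\delta\Big).
\end{align*}
Combining this with~\eqref{eq:master2} gives
\begin{equation}\label{eq:master3}
 m^2\mu+\frac u{14}\le0.00277+(0.752+0.6876\,m^{-3})\,\delta^2-6\lambda\delta+\lambda^2\Big(\frac2\kappa+25.8\,\delta\Big).
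\end{equation}

\paragraph{Step 4: conclusion.}
Suppose that $0.04\le\delta\le0.0606$. Then $2/\kappa\le1.66$. With $\lambda=0.044$, the right side of~\eqref{eq:master3} is at most
\[
 0.005984-0.214\,\delta+1.582\,\delta^2 .
\]
This convex function is negative at both endpoints, which is impossible. So $\delta<0.04$.

Now take $\lambda=1.1\,\delta$. We have $\kappa\ge1.13+1.76\,\delta$, so $2/\kappa+25.8\,\delta\le2.7$. Also $0.752+0.6876\,m^{-3}\le1.53$. Thus
\[
 m^2\mu+u/14\le0.00277-1.8\,\delta^2,
\]
and in particular $\mu\le0.0031$. For $T\ge14$, put $a=0.88264+0.00277\,T$ and $b=1.8\,T$. Then
\[
 1-s+(T-1)\mu=p_1+T\mu=\frac{c_1+u+Tm^2\mu}{m^2}\le\frac{a-b\delta^2}{(1-\delta)^2}\le\frac{ab}{b-a}.
\]
The last expression is less than $0.9564$ for $T=14$ and less than $0.9705$ for $T=24$. These are the two lower bounds on $s$. \qed

\end{document}
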